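# Study of $B_s\to\phi\,\ell\bar\ell$ Decays beyond the Stable-$\phi$ Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the decays $B_s\to\phi\,\ell\bar\ell$ ($\ell=\nu,e,\mu,\tau$) in the standard model without treating the $\phi$ as stable. We derive the factor that converts lattice form factors into those of the physical resonance. Its deviation from unity is set by the $\phi K\bar K$ coupling, and it is about 25 times $\Gamma_\phi/m_\phi$ in the volumes used so far. On the ensembles behind the present predictions, the stable-$\phi$ rate at zero recoil must be lowered by about 10% or more. We estimate that the lattice-based branching ratios at low recoil should be multiplied by $0.87\pm0.07$, and we bound the changes in the lepton asymmetries.

## 1 Introduction

The rare decay $B_s\to\phi\mu^+\mu^-$ has been measured by LHCb with a branching ratio (BR) of $(8.14\pm0.21\pm0.16\pm0.03\pm0.39)\times10^{-7}$ [1]. For dimuon masses $1.1<q^2<6$ GeV$^2$, the rate is $3.6\sigma$ below a standard model (SM) prediction based on sum rules and lattice QCD. For $15<q^2<19$ GeV$^2$, the measured $d{\rm Br}/dq^2=(4.63\pm0.32)\times10^{-8}$ GeV$^{-2}$ is also low. The normalization of the $B_s\to\phi$ form factors is therefore central to this test of the SM.

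Geng and Liu [2] calculated the $B_s\to(\eta,\eta',\phi)\ell\bar\ell$ rates and asymmetries in two quark models. For the $\phi$, such models have been superseded by light-cone sum rules [3], lattice QCD [4,5] and dispersive fits that combine the two methods [6]. At low recoil the fits rely on Ref. [4], which is still the latest complete lattice calculation [7]. It treats the $\phi$ as stable.

Because $\Gamma_\phi/m_\phi=0.4\%$, this approximation is commonly expected to be good [8]. In other lattice studies of the $\phi$ it has been covered by an estimated error [9,10], only 0.2% for the decay constant in Ref. [10], or justified by the $\phi$ being bound at the simulated quark masses [11].

In this paper we calculate the correction. The $\phi$ is narrow only because it lies close to a $P$-wave threshold, and we find that its weight on the lattice is not protected by this suppression. In a box of side $L$ the correction falls only as $1/L$ at threshold, and it grows when the $\phi$ becomes bound. We obtain it for all seven form factors, prove its sign at zero recoil, and bound its dependence on momentum and polarization. We have nothing to add on the $\eta^{(\prime)}$ modes or on the sum rules at large recoil.

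Our starting point is the established finite-volume formalism [12,13]. Its limit of vanishing width at fixed decay momentum, in which the correction disappears, was taken in Ref. [14]. The volume dependence of resonance weights was studied in Ref. [15]. The normalization [16] and the finite-volume energy [17] of a shallow $P$-wave bound state are known in nuclear physics. To our knowledge, the $1/L$ law for the $\phi$, the bounds and the resulting change in the $B_s\to\phi$ rates are new.

Sec. 2 contains the derivation and the numerical values of the correction. Sec. 3 gives the rates and asymmetries, and Sec. 4 summarizes the results.

## 2 Form Factors

### 2.1 Effective Hamiltonian and Matrix Elements

The charged lepton modes are governed by

$$
{\cal H}_{\rm eff}=-\frac{G_F\alpha}{\sqrt2\pi}V_{tb}V_{ts}^*\Big[\bar s_L\gamma_\mu b_L\,\bar\ell\gamma^\mu(C_9+C_{10}\gamma_5)\ell-\frac{2m_bC_7}{q^2}\,\bar s_Li\sigma_{\mu\nu}q^\nu b_R\,\bar\ell\gamma^\mu\ell\Big]. \tag{1}
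$$

The neutrino modes have the same form with $C_7=0$ and $C_9=-C_{10}$. At low recoil, the leading terms of the operator product expansion absorb the four-quark operators into $C_7$ and $C_9$ [18]. All amplitudes are then linear in the matrix elements of the currents $\bar s\Gamma b$.

The true final state is an isoscalar $K\bar K$ pair in a $P$ wave. We denote its squared mass by $s$, its momentum in the $B_s$ rest frame by $\mathbf P$, and its linear polarization by $\mathbf e$. The kaon momentum in the pair rest frame is given by

$$
p^2=-\kappa^2=s/4-m_K^2 .
$$

The states are normalized to $2E(2\pi)^3\delta^3(\mathbf P-\mathbf P')\,\delta(s-s')$.

We work in the isospin limit and omit the OZI-suppressed channels, so that the scattering is elastic. These channels are absent from Ref. [4], which neglects disconnected diagrams. In nature the non-$K\bar K$ modes add a slowly varying 0.7 MeV to the width, which leaves the total area of the peak unchanged at leading order.

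Let $\delta$ be the phase shift. By Watson's theorem, the matrix element of any one of the currents can be written as

$$
{\cal A}(s)=\sqrt{\frac{p^3}{\pi}}\;\frac{N(s)}{K(s)-ip^3},\qquad K(s)=p^3\cot\delta , \tag{2}
$$

with $N$ real up to a constant phase. The threshold singularity is entirely explicit in Eq. (2). The functions $K$ and $N$ are regular at $p^2=0$, and they remain regular when the quark masses carry the $\phi$ across the threshold.

We define the mass, the coupling and the $B_s\to\phi$ matrix element by

$$
K(m_\phi^2)=0,\qquad g^2(s)=-\frac{6\pi\sqrt s}{K'(s)},\qquad H(s)=\frac{N(s)}{\sqrt{-K'(s)}}, \tag{3}
$$

where the derivatives are taken with respect to $s$. When no argument is shown, $H$ means $H(m_\phi^2)$. Expanding Eq. (2) about the peak gives

$$
|{\cal A}|^2=|H|^2\,\frac1\pi\,\frac{m_\phi\Gamma(s)}{(m_\phi^2-s)^2+m_\phi^2\Gamma(s)^2},\qquad \Gamma(s)=\frac{g^2p^3}{6\pi m_\phi^2}. \tag{4}
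$$

Thus $H$ multiplies the Breit–Wigner line shape, and it is the quantity that enters the usual rate formulas. It is also the quantity that may be extrapolated smoothly in the quark masses.

From $\Gamma(\phi\to K\bar K)=3.53$ MeV and the charge average $p_\phi^3=1.70\times10^{-3}$ GeV$^3$ [19], we obtain

$$
g^2=40.7 . \tag{5}
$$

This is as large as the corresponding coupling of the $\rho$ meson, $g^2_{\rho\pi\pi}\simeq36$.

We can also say which yield this definition of the BR represents. Put $y=p^2/p_\phi^2$ and $b=m_\phi\Gamma/(4p_\phi^2)=0.063$. To first order in $b$, the line shape in Eq. (4) is $\delta(1-y)$ plus the finite part of $(b/\pi)\,y^{3/2}/(1-y)^2$. Its area up to $y=t^2$ is

$$
W=1+\frac b\pi\Big[2t-\frac{t}{t^2-1}-\frac32\ln\frac{t+1}{t-1}\Big]. \tag{6}
$$

This equals 0.98, 1.00 and 1.03 for cuts at $\sqrt s=1.05$, 1.06 and 1.10 GeV. The term $2t$ shows that the resonance has a long tail. As we shall see, a lattice calculation counts part of this tail as the $\phi$.

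### 2.2 Form Factors in a Finite Volume

In a periodic box, $\mathbf P=2\pi\mathbf d/L$ with $\mathbf d\in\mathbb Z^3$. Let $\gamma=E/\sqrt s$, and let $\hat\gamma$ multiply the component of a vector along $\mathbf P$ by $\gamma$. We define

$$
G(s)=\frac{4\pi}{\gamma L^3}\sum_{\mathbf n\in\mathbb Z^3}\frac{3(\mathbf e\cdot\mathbf r)^2}{r^2-p^2},\qquad \mathbf r=\frac{2\pi}{L}\,\hat\gamma^{-1}\Big(\mathbf n-\frac{\mathbf d}{2}\Big). \tag{7}
$$

The sum is regularized by analytic continuation, as for Lüscher's zeta functions, and $\mathbf e$ lies along a principal axis of this quadratic form.

We use two published results. They hold in the elastic region, up to terms exponentially small in $m_\pi L$, when partial waves $l\ge3$ are neglected.

1. The energy levels $s=M^2$ solve $K(s)=G(s)$ [12].
2. The matrix element $H_{\rm lat}$ to a level normalized to $2EL^3$ obeys [13]

$$
|H_{\rm lat}|^2=\frac{\pi|{\cal A}|^2}{\delta'+\varphi'}\bigg|_{s=M^2},\qquad p^3\cot\varphi=-G , \tag{8}
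$$

with derivatives taken at fixed $\mathbf P$ and $L$.

Both results continue below threshold, down to the left-hand cut at $\kappa=m_\pi$ [20]. The stable-$\phi$ approximation consists of identifying $H_{\rm lat}$ with $H$.

Differentiating the definitions of $K$ and $\varphi$ gives

$$
\delta'=-\sin^2\!\delta\,(K/p^3)',\qquad \varphi'=\sin^2\!\varphi\,(G/p^3)' .
$$

At a level we have $K=G$ and $\sin^2\varphi=\sin^2\delta$. The derivatives of $p^{-3}$ then cancel, leaving

$$
\delta'+\varphi'=\frac{\sin^2\delta}{p^3}\,(G'-K').
$$

Eq. (2) gives $\pi|{\cal A}|^2=|N|^2\sin^2\delta/p^3$, so that $|H_{\rm lat}|^2=|N|^2/(G'-K')$. With Eq. (3) and $ds=-4\,d\kappa^2$, we arrive at

$$
H(M^2)=\sqrt{1-\epsilon}\;H_{\rm lat},\qquad \epsilon=\frac{G'}{K'}=\frac{g^2(M^2)}{24\pi M}\,\frac{dG}{d\kappa^2}. \tag{9}
$$

No expansion in the coupling and no model of the line shape enters Eq. (9).

The factor does not depend on the current, so it is common to all form factors at given $\mathbf P$ and $\mathbf e$. The same derivation applies to the matrix element of $\bar s\gamma_\mu s$ between the vacuum and the level. For the decay constant $f$, measured with the same $\mathbf P$ and $\mathbf e$, we therefore have

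$$
\frac{H_{\rm lat}}{f_{\rm lat}}=\frac{H(M^2)}{f(M^2)} . \tag{10}
$$

This ratio is free of the correction. It is a lattice counterpart of the remark in Ref. [3] that, in sum rules, the width is absorbed into the measured decay constant.

The level is displaced from the resonance mass by

$$
M^2-m_\phi^2\simeq-\frac{g^2G}{6\pi M}. \tag{11}
$$

Since $G$ has the dimension of momentum cubed, this shift is of third order in the small scales $1/L$ and $\kappa$, while $\epsilon$ is of first order. Hence $\epsilon$ is the leading correction. Replacing $H(M^2)$ and $g^2(M^2)$ by their values at $m_\phi^2$ costs only terms of third order.

### 2.3 Zero Recoil

For $\mathbf d=0$, cubic symmetry replaces $3(\mathbf e\cdot\mathbf r)^2$ by $r^2$. With $z=(pL/2\pi)^2$, Eq. (7) becomes

$$
G=\frac{4\pi}{L^3}\,z\sum_{\mathbf n}\frac1{n^2-z}
=\frac{4\pi}{L^3}\Big[-1-c_1z+\sum_{\mathbf n\ne0}\frac{z^2}{n^2(n^2-z)}\Big]. \tag{12}
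$$

Here $-c_1=-8.9136$ is the regularized value of $\sum_{\mathbf n\neq0}n^{-2}$ [21], and the last sum converges. Eq. (9) then gives

$$
\epsilon=\frac{g^2}{24\pi^2}\,\frac{u(z)}{ML},\qquad
u(z)=c_1-\sum_{\mathbf n\ne0}\Big[\frac{n^2}{(n^2-z)^2}-\frac1{n^2}\Big]. \tag{13}
$$

The sums $\sum_{\mathbf n\ne0}|\mathbf n|^{-2k}$ equal 16.532, 8.402, 6.946 and 6.426 for $k=2,\dots,5$. For $|z|<1$ we thus have

$$
u(z)=8.914-33.06\,z-25.21\,z^2-27.78\,z^3-32.13\,z^4-\cdots . \tag{14}
$$

For all $z<1$, termwise differentiation of Eq. (13) yields

$$
\frac{du}{dz}=-2\sum_{\mathbf n\ne0}\frac{n^2}{(n^2-z)^3}<0,\qquad
\frac{d^2u}{dz^2}=-6\sum_{\mathbf n\ne0}\frac{n^2}{(n^2-z)^4}<0 . \tag{15}
$$

The first inequality gives $u\ge c_1$ for $z\le0$. Whenever the level lies at or below the $K\bar K$ threshold, we conclude that

$$
\epsilon\ \ge\ \frac{g^2c_1}{24\pi^2ML}=\frac{1.53}{ML}, \tag{16}
$$

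where the number corresponds to Eq. (5). The stable-$\phi$ approximation then always overestimates the rate, and binding the $\phi$ more deeply increases $u$.

The second inequality shows that a linear extrapolation does not remove the effect. A concave function lies below each of its secants outside the interval spanned. A straight line through two points with heavier kaons therefore reaches the physical value of $z$ with at least the physical value of $u$.

The sign and size of Eq. (16) can be checked in ordinary perturbation theory. Take a bare $\phi$ at threshold, coupled to slow kaons by the vertex $2g\,\mathbf e\cdot\mathbf k$. The probability of its two-kaon component is

$$
\frac{g^2}{6M}\,\frac1{L^3}\sum_{\mathbf k\ne0}\frac1{k^2}.
$$

The quantity $L^{-3}\sum k^{-2}$ falls short of the corresponding integral by $c_1/(4\pi^2L)$. The bare $\phi$ in the box therefore gains the weight $g^2c_1/(24\pi^2ML)$, as in Eq. (16).

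At the physical masses, Eq. (13) can be written as

$$
\epsilon=\frac{\Gamma(\phi\to K\bar K)}{m_\phi}\cdot\frac{m_\phi^2\,u(z)}{4\pi p_\phi^3L}. \tag{17}
$$

It vanishes with the width at fixed $p_\phi$, in agreement with Ref. [14], but the second factor is almost 30 for $L=2.4$ fm. We find $\epsilon=0.10$, 0.07 and 0.03 for $L=2.4$, 3 and 4 fm. The correction passes through zero at $z=0.22$, or $L=4.9$ fm.

A large volume helps only if the neighbouring $K\bar K$ levels are resolved. To see this, take $L\to\infty$ with the $\phi$ at threshold, and work to first order in $g^2$. The tail in Eq. (4) has weight $g^2dp/(12\pi^2m_\phi)$ at excitation energy $p^2/m_K$. At large Euclidean time $\tau$, the correlators are then proportional to

$$
e^{-m_\phi\tau}\Big[1+\frac{g^2}{24\pi^2m_\phi}\sqrt{\frac{\pi m_K}{\tau}}\Big].
$$

A single exponential with the same value and slope has an amplitude too large by $3/2$ times the second term. This is 12% at $\tau=1.5$ fm.

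### 2.4 Nonzero Recoil

For a level below threshold, we apply Poisson summation to Eq. (7). With $\mathbf R=L\hat\gamma\mathbf w$ and $\mathbf w\in\mathbb Z^3$, the result is

$$
G=\kappa^3-3\sum_{\mathbf w\ne0}(-1)^{\mathbf w\cdot\mathbf d}\,(\mathbf e\cdot\nabla_R)^2\,\frac{e^{-\kappa R}}{R}. \tag{18}
$$

We differentiate at fixed $\gamma$. The omitted term contains $d\gamma/d\kappa^2=2\gamma\mathbf P^2/(sE^2)$. It changes only the sum, by a relative amount of order $\kappa^2/M^2$, and so belongs to the third-order terms. Setting $x=\kappa R$ and $c=\mathbf e\cdot\mathbf R/R$, we get

$$
\epsilon=\epsilon_\infty(1+\Delta),\qquad \epsilon_\infty=\frac{g^2\kappa}{16\pi M},\qquad
\Delta=\sum_{\mathbf w\ne0}(-1)^{\mathbf w\cdot\mathbf d}e^{-x}\Big[c^2-\frac{1-c^2}{x}\Big]. \tag{19}
$$

The term $\epsilon_\infty$ reproduces the known normalization of a $P$-wave bound state [16]. It survives in infinite volume. It varies as the square root of the distance to threshold, which a polynomial in the quark masses cannot describe.

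Let $\epsilon_\parallel$ refer to the longitudinal polarization and $\epsilon_\perp$ to the mean of the transverse ones, and put $\bar\epsilon=(\epsilon_\parallel+2\epsilon_\perp)/3$.

In $\bar\epsilon$, the factor $c^2$ is replaced by $1/3$, and each term of $\Delta$ becomes $\pm\frac13e^{-x}(1-2/x)$. The function $e^{-x}(1-2/x)$ is positive and decreasing for $x\ge1+\sqrt3$. Also, $x\ge x_0\equiv\kappa L|\mathbf w|$ because $\gamma\ge1$. For $\kappa L\ge1+\sqrt3$ it follows that, in every frame,

$$
|\bar\epsilon-\epsilon_\infty|\le\epsilon_\infty\Delta_0,\qquad
\Delta_0=\frac13\sum_{\mathbf w\ne0}e^{-x_0}\Big(1-\frac2{x_0}\Big), \tag{20}
$$

where $\Delta_0$ is the value of $\Delta$ at rest.

In $\epsilon_\parallel-\epsilon_\perp$, the bracket in Eq. (19) becomes $(1+1/x)P_2(\cos\theta)$, with $\theta$ the angle between $\mathbf R$ and $\mathbf P$. Since $|P_2|\le1$ and $e^{-x}(1+1/x)$ decreases, we also have

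$$
|\epsilon_\parallel-\epsilon_\perp|\le\epsilon_\infty\sum_{\mathbf w\ne0}e^{-x_0}\Big(1+\frac1{x_0}\Big). \tag{21}
$$

### 2.5 Numerical Values

Table 1 lists the three ensembles of Ref. [4], all with $L\simeq2.4$ fm. We assume that Eq. (5) holds on them, since the analogous coupling $g_{\rho\pi\pi}$ depends little on the quark masses [22].

These ensembles use staggered quarks, whose kaons come in several tastes, and we represent the kaons in two ways:

- **Case I** uses the Goldstone kaon. It is the lightest, so by Eq. (15) it gives the smallest correction.
- **Case II** uses the root-mean-square mass, which is more realistic. The splittings of Ref. [23] raise $m_K^2$ by 0.126 GeV$^2$ on c007 and c02, and by 0.35 times this on f0062.

The pions are raised by the same splittings, and $\kappa<m_\pi$ holds in both cases.

**Table 1.** Ensemble parameters in GeV units [4] and the correction at zero recoil.

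| | c007 | f0062 | c02 |
|---|---|---|---|
| $L$ | 12.05 | 12.02 | 12.01 |
| $m_\pi$ | 0.3134 | 0.3443 | 0.5192 |
| $m_K$ | 0.5631 | 0.5893 | 0.6334 |
| $M$ | 1.142 | 1.134 | 1.162 |
| I: $z$ | 0.033 | −0.094 | −0.233 |
| I: $u$ | 7.80 | 11.83 | 15.52 |
| I: $\epsilon$ | **0.097** | **0.149** | **0.191** |
| I: $1-m_\phi^2/M^2$ | 0.013 | 0.000 | −0.019 |
| II: $\kappa L$ | 4.12 | 3.17 | 5.23 |
| II: $\Delta_0$ | 0.027 | 0.074 | 0.009 |
| II: $\epsilon$ | **0.249** | **0.203** | **0.306** |
| II: $1-m_\phi^2/M^2$ | −0.056 | −0.024 | −0.113 |

The entries follow by summing Eqs. (14) and (20), with Eq. (11) for the shifts. The two series check each other. For c02 in case I, $\kappa L=3.03$ gives $\Delta_0=0.087$ and $u=\frac{3\pi}{2}\kappa L(1+\Delta_0)=15.5$, as does Eq. (14).

A definitive value at the physical point requires a refit of the corrected lattice data, which we have not carried out. We can estimate its outcome because $H_{\rm lat}$ varies little among the ensembles [4]. A linear extrapolation with weights $w_i$ then multiplies the rate by

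$$
Z=\Big(\sum_iw_i\sqrt{1-\epsilon_i}\Big)^2 . \tag{22}
$$

**Table 2.** The rate factor $Z$ at $m_\pi=140$ MeV.

| Extrapolation | $w_i$ | Case I | Case II |
|---|---|---|---|
| Linear in $m_\pi^2$ and in the taste splitting | $(0.10,\,1.54,\,-0.64)$ | 0.88 | 0.86 |
| Unweighted linear fit in $m_\pi^2$ only | $(0.85,\,0.69,\,-0.54)$ | 0.92 | 0.82 |

The first row of Table 2 removes the linear lattice artifacts, and there the two cases agree. We take the central value from it and assign three errors:

- 0.05 for the spread of the table;
- 0.02 for a 15% change in $g^2$;
- 0.03 for the level shift. With either set of weights, the shifts in Table 1 extrapolate to at most 0.03, and we assume that $d\ln|H|^2/d\ln s$ is of order one.

Our estimate at zero recoil is

$$
Z=0.87\pm0.06 . \tag{23}
$$

By Eq. (10), stable-$\phi$ calculations should also overestimate $f_\phi$. Refs. [10] and [11] find 238(3) and 241.7(5.4) MeV, while $\Gamma(\phi\to e^+e^-)=1.27$ keV gives 228 MeV for a pure $s\bar s$ state. The excess in $f_\phi^2$ is $(9\pm3)\%$ and $(12\pm5)\%$, counting lattice errors only, which has the expected sign and size. This is not a sharp test, since an analysis with meson mixing gives an experimental value of 233(4) MeV [3].

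Ref. [10] also saw no volume dependence of $f_\phi$ within errors of 1–2%. This does not conflict with our result. Between $L=2.9$ and 4.9 fm, Eq. (13) changes $f_{\rm lat}$ by only 2% at threshold, and by 1% for $\kappa=0.18$ GeV.

## 3 Decay Rates and Asymmetries

### 3.1 Decay Rates

Different polarizations do not interfere once the kaon angles are integrated over. Let $F_L$ be the longitudinal fraction calculated with a stable $\phi$, and treat the two transverse polarizations by their mean. For any of $\ell=\nu,e,\mu,\tau$, Eq. (9) gives on each ensemble

$$
\frac{d\Gamma}{dq^2}={\cal R}\,\frac{d\Gamma_{\rm stable}}{dq^2},\qquad
{\cal R}=1-\bar\epsilon-\Big(F_L-\frac13\Big)(\epsilon_\parallel-\epsilon_\perp). \tag{24}
$$

Away from zero recoil we rely on case II, for which Eq. (20) applies to all three ensembles. It shows that $\bar\epsilon$ differs from its value at rest by at most 0.013, 0.028 and 0.005. Eq. (21) limits $|\epsilon_\parallel-\epsilon_\perp|$ to 0.04, 0.11 and 0.015. Since $F_L$ lies between $1/3$ and about 0.40 at low recoil [5], the last term of Eq. (24) is below 0.01.

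The correction to the rate is thus nearly independent of $q^2$ in this region. Adding 0.03 to the error for the remaining dependence, we estimate

$$
{\rm Br}(B_s\to\phi\,\ell\bar\ell)=(0.87\pm0.07)\;{\rm Br}_{\rm stable}\qquad(q^2\gtrsim14\ {\rm GeV}^2), \tag{25}
$$

where ${\rm Br}_{\rm stable}$ is calculated from the form factors of Ref. [4]. Sum rules normalized to the measured $f_\phi$ do not receive this factor, so in a combined fit only the lattice input should be rescaled.

Table 3 shows the results for the muon mode, with the Wilson coefficients and CKM factor of Ref. [5]. For the last row we combined the first two, taking the spectrum as flat within the first bin and the errors as fully correlated.

**Table 3.** $d{\rm Br}(B_s\to\phi\mu^+\mu^-)/dq^2$ in units of $10^{-8}$ GeV$^{-2}$.

| $q^2$ (GeV$^2$) | Stable $\phi$ [5] | This work | LHCb [1] |
|---|---|---|---|
| 14.18–16 | $7.75\pm0.94$ | $6.7\pm1.0$ | – |
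| 16–19 | $5.17\pm0.60$ | $4.5\pm0.6$ | – |
| 15–19 | $5.8\pm0.7$ | $5.1\pm0.7$ | $4.63\pm0.32$ |

The central prediction exceeds the measurement by about 25% before the correction and by about 9% after it. A more precise comparison would need the experimental line-shape convention to be matched to Eq. (6).

For $\sqrt{q^2}>3.8$ GeV, the same procedure gives ${\rm Br}=(2.4\pm0.3)\times10^{-7}$. The quark-model values of Ref. [2] for this region, which were given without errors, are $2.56\times10^{-7}$ and $2.23\times10^{-7}$.

### 3.2 Asymmetries

The correction cancels exactly in a ratio of matrix elements with the same momentum and polarization. In the standard notation [4], such ratios include $T_1/V$ and $T_2/A_1$, which fix the zero of the forward-backward asymmetry.

In the SM, the numerator of this asymmetry contains only transverse amplitudes. Since ${\cal R}=1-\epsilon_\perp-F_L(\epsilon_\parallel-\epsilon_\perp)$, the changes in ${\cal A}_{FB}$ and $F_L$ are

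$$
\frac{\delta{\cal A}_{FB}}{{\cal A}_{FB}}=F_L\,\frac{\epsilon_\parallel-\epsilon_\perp}{\cal R},\qquad
\delta F_L=-F_L(1-F_L)\,\frac{\epsilon_\parallel-\epsilon_\perp}{\cal R}. \tag{26}
$$

Both expressions vanish at zero recoil. On each ensemble in case II, Eq. (21) gives $|\delta{\cal A}_{FB}/{\cal A}_{FB}|<6\%$ and $|\delta F_L|<0.035$ at low recoil.

The longitudinal lepton polarization is the weighted mean $P_L=F_LP_L^\parallel+(1-F_L)P_L^\perp$ of its values for longitudinal and transverse $\phi$ mesons. Neither value is affected, so

$$
\delta P_L=(P_L^\parallel-P_L^\perp)\,\delta F_L . \tag{27}
$$

For electrons and muons at low recoil, all polarizations share the same short-distance coefficients at leading power in $1/m_b$ [24]. Then $P_L^\parallel=P_L^\perp$, and $P_L$ is unchanged at that order.

## 4 Conclusions

We have calculated the leading correction to the stable-$\phi$ approximation in the lattice form factors for $B_s\to\phi\,\ell\bar\ell$. It multiplies the rate by $1-\epsilon$, with $\epsilon$ given by Eqs. (9), (13) and (19). At zero recoil, $\epsilon\ge1.53/(ML)$ whenever the $\phi$ is stable on the lattice. For the ensembles now in use, $\epsilon$ lies between 0.1 and 0.3, far above $\Gamma_\phi/m_\phi$.

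The conversion formula and the bounds follow from the finite-volume formalism. The factor $0.87\pm0.07$ for the physical low-recoil BRs is an estimate, which also depends on our treatment of the staggered kaons and of the extrapolation. It does not reduce the quoted uncertainty of the prediction. It corrects a bias as large as that uncertainty and brings the SM value closer to the LHCb data, while the asymmetries change less. Future lattice calculations can remove the bias by applying Eq. (9), or by normalizing the form factors to the $\phi$ decay constant as in Eq. (10).
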